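\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PSPACE}{\textnormal{\textsc{PSpace}}}
\newcommand{\DSPACE}{\textnormal{\textsc{DSpace}}}
\newcommand{\NSPACE}{\textnormal{\textsc{NSpace}}}

\title{Consensus Game Acceptors and Deterministic Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Berwanger and van den Bogaard on consensus game acceptors
asserts that these games characterise every context-sensitive language.
We exhibit an error in its proof and show that the assertion is equivalent to
$\NSPACE(n)=\DSPACE(n)$, that is, to a positive answer to Kuroda's open problem.
Accordingly, we do not prove the theorem as stated.

We give a short proof of a corrected theorem: the games characterise exactly the
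deterministic context-sensitive languages. The construction needs neither
tilings nor complementation, and it restores the hardness and undecidability
results that were derived from the original assertion.
\end{abstract}

\maketitle

\section{Introduction}

The steps of a machine have a direction, whereas many structures that are used
to simulate machines are symmetric. Post~\cite{Post47} met this difficulty in
the word problem for Thue systems, and he observed that it disappears for
deterministic machines: undoing a step never changes the outcome of the
computation. Lewis and Papadimitriou~\cite{LP82} later placed symmetric space
between deterministic and nondeterministic space, and Reingold~\cite{Reingold08}
proved that it coincides with the former.

In this paper, we apply these ideas to the consensus game acceptors of Berwanger
and van den Bogaard~\cite{BB}. In such a game, two players each see a private
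word and must announce the same admissible bit. The main theorem
of~\cite{BB}, Theorem~4 in the arXiv version whose numbering we follow, makes
this assertion:
\begin{itemize}
\item[(CS)] \emph{There is an algorithm that turns any nondeterministic
linear-bounded automaton into a consensus game characterising its language.}
\end{itemize}
The argument given there translates automata into domino systems, by a theorem
of Latteux and Simplot, and domino systems into games. It then repeats this for
the complement language, using the Immerman--Szelepcs\'enyi theorem, and joins
the two games.

Our first result is a much shorter construction for \emph{deterministic}
automata: one player is shown a configuration, and the other is shown either the
same configuration or the next one. Its verification is elementary, and it
suffices for the two lower bounds drawn from (CS) in~\cite{BB}, namely that
winning strategies can be $\PSPACE$-hard and that solvability is undecidable.

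This falls short of (CS), and our second result explains why. By Reingold's
theorem, every language characterised by a consensus game is deterministic
context-sensitive. So our construction already reaches every language that any
construction can reach, and (CS) turns out to be equivalent to
$\NSPACE(n)=\DSPACE(n)$. Whether this equality holds is the LBA problem, posed by
Kuroda~\cite{Kuroda64} in 1964, which to our knowledge has no accepted solution.
We neither prove nor refute it. The argument in~\cite{BB} does not settle it
either: the translation into games fails on a system of four dominoes.

Finally, we recover all context-sensitive languages in two ways, by padding the
input, or by letting the game tolerate one kind of disagreement.

The techniques are classical. Our construction is an instance of Post's
observation. Simulating machines along chains of indistinguishable histories
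also underlies van der Meyden's lower bounds for common
knowledge~\cite{Meyden98}. For the directed counterpart, where iterated
length-preserving transductions yield all context-sensitive languages,
see~\cite{LST98,CM06}. The view of games as transducers, and the use of plays with
equal observations to tie the two strategies together, are taken
from~\cite{BB}. Section~6 of that paper also notes that games yield only
symmetric transductions. We have not found the consequence for (CS) in the
literature.

\section{Preliminaries}

Languages consist of nonempty words over a finite alphabet~$\Sigma$. We identify
a pair of words of equal length with a word of letter pairs.

\subsection{Consensus game acceptors}

We recall the model of~\cite{BB}. A \emph{consensus game} over a finite alphabet
$\Gamma\supseteq\Sigma$ is a finite directed graph with an initial state~$v_0$
that no transition enters. States without successors are \emph{final}, and each
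of them carries a nonempty set $\Omega\subseteq\{0,1\}$ of \emph{admissible}
decisions. Every state that is neither initial nor final carries a pair of
\emph{observations} from $\Gamma\times\Gamma$. A \emph{play} is a path from $v_0$
to a final state. Its inner states spell a pair $(x,y)$ of words of equal length,
of which Player~1 sees~$x$ and Player~2 sees~$y$. It is required that each player
sees each word of $\Sigma^+$ in some play.

A \emph{strategy} is a pair $s=(s^1,s^2)$ of functions $\Gamma^*\to\{0,1\}$. It is
\emph{winning} if
\[
  s^1(x)=s^2(y)\in\Omega
\]
for every play with observations $(x,y)$ and admissible set~$\Omega$. A game
with a winning strategy is \emph{solvable}. Let
$L(s):=\{w\in\Sigma^+ \mid s^1(w)=1\}$. A solvable game \emph{characterises}~$L$ if
$L(s)=L$ for all winning~$s$. It \emph{covers}~$L$ under the weaker condition that
$L(s)\supseteq L$ for all winning~$s$, with equality for at least one.

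\subsection{Linear-bounded automata}

A linear-bounded automaton (LBA) is a one-tape Turing machine confined to the
cells of its input. Its tape alphabet $T\supseteq\Sigma$ includes copies of the
input letters that are marked as leftmost, rightmost, or both. Its state set~$Q$
includes a rejecting state~$h_0$ and an accepting state~$h_1$, for which there are
no instructions. A \emph{configuration} is a word in $T^*(Q\times T)T^*$. An
instruction for the pair $(q,a)$ rewrites a factor of the configuration in one
of three ways, where $c$ ranges over~$T$:
\[
 (q,a)\,c\mapsto b\,(q',c),\qquad
 c\,(q,a)\mapsto (q',c)\,b,\qquad
 (q,a)\mapsto(q',b).
\]
We write $x\to y$ if $y$ arises from a configuration~$x$ in this way. We also
write $x\to y$ if $x\in\Sigma^+$ and $y$ is its initial configuration, obtained by
marking both ends and attaching the initial state to the first letter. An input
is accepted if it leads along~$\to$ to a configuration in state~$h_1$.

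An LBA is \emph{deterministic} if it has at most one instruction for each
$(q,a)$. In this case, every word has at most one successor under~$\to$. As usual,
we equip deterministic automata with a step counter on an extra track, so that
every input leads to $h_0$ or~$h_1$.

The languages of LBA are the context-sensitive ones~\cite{Kuroda64}, and those
of deterministic LBA are called \emph{deterministic context-sensitive}. By tape
compression, a Turing machine with a known linear space bound can be converted
effectively into an LBA, preserving determinism. Hence, up to the empty word,
the two classes are $\NSPACE(n)$ and $\DSPACE(n)$.

\section{Describing languages by games}

To specify a game, it is enough to list its plays by regular sets. This is a
variant of \cite[Lemma~9]{BB}.

\begin{lemma}\label{lem:regular}
From regular sets $P_0,P_1,P_=\subseteq(\Gamma\times\Gamma)^+$, where $P_=$
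contains $(w,w)$ for all $w\in\Sigma^+$, we can construct a consensus game in
which a strategy is winning if, and only if,
\begin{align*}
 s^1(x)&=s^2(y) &&\text{for all } (x,y)\in P_=, \text{ and}\\
 s^1(x)&=s^2(y)=d &&\text{for all } (x,y)\in P_d,\ d\in\{0,1\}.
\end{align*}
\end{lemma}

\begin{proof}
Take the product of complete deterministic finite automata for the three sets,
with initial state~$p_0$ and transition function~$\delta$. The inner states of the
game are the pairs $(p,e)$ of a product state~$p$ and an observation pair
$e\in\Gamma\times\Gamma$. For every $e'\in\Gamma\times\Gamma$, there are
transitions from $v_0$ to $(\delta(p_0,e'),e')$ and from $(p,e)$ to
$(\delta(p,e'),e')$. The final states $z_0,z_1,z_=$ have admissible sets
$\{0\},\{1\},\{0,1\}$, and $(p,e)$ has a transition to $z_j$ whenever $p$ is
accepting for~$P_j$. The plays that end in~$z_j$ thus spell exactly the pairs
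in~$P_j$.
\end{proof}

\begin{theorem}\label{thm:construction}
From a deterministic LBA, we can effectively construct a consensus game that
characterises its language.
\end{theorem}

\begin{proof}
Over the alphabet $\Gamma:=T\cup(Q\times T)$, set
\begin{align*}
 P_=&:=\{(x,x)\mid x\in\Gamma^+\}\cup\{(x,y)\mid x\to y\},\\
 P_d&:=\{(x,x)\mid x\text{ is a configuration in state }h_d\}.
\end{align*}
These sets are regular, since a step of~$\to$ copies all letters except for a
factor of length at most two at the head, or the two end letters of an input. In
the game of Lemma~\ref{lem:regular}, a strategy is winning precisely if $s^1$ and
$s^2$ are the same function~$f$ on~$\Gamma^+$, and
\begin{enumerate}[(a)]
\item $f(x)=f(y)$ whenever $x\to y$;
\item $f(x)=d$ for every configuration $x$ in state $h_d$.
\end{enumerate}

Such a function exists: let $f(x)=1$ if $x$ leads to state~$h_1$ in zero or more
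steps, and $f(x)=0$ otherwise. Condition~(a) holds because $x\to y$ implies that
$x$ is not a halting configuration and that $y$ is its only successor.
Condition~(b) holds because halting configurations have no successor.

Now let $f$ be any function satisfying (a) and~(b). Every input~$w$ leads to a
configuration in some state~$h_d$, and so $f(w)=d$. Hence $f(w)=1$ if, and only
if, $w$ is accepted.
\end{proof}

This already gives Theorems~5 and~6 of~\cite{BB} in full.

\begin{corollary}\label{cor:hardness}
There is a solvable consensus game all of whose winning strategies are
$\PSPACE$-hard to compute. Moreover, solvability of consensus games is
undecidable.
\end{corollary}

\begin{proof}
Take a $\PSPACE$-complete language $K\in\DSPACE(n^k)$ and a fresh
letter~$\diamond$. The language $\{w\,{\diamond}^{|w|^k}\mid w\in K\}$ is
$\PSPACE$-hard and lies in $\DSPACE(n)$. By Theorem~\ref{thm:construction}, there is
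a solvable game in which every winning strategy decides it.

For the second claim, given a Turing machine~$N$, build a deterministic LBA over
$\Sigma=\{a\}$ that accepts $a^n$ precisely if $N$ halts on the blank tape within
$n$ steps. In the construction of Theorem~\ref{thm:construction}, add all pairs
$(a^n,a^n)$, $n\ge1$, to~$P_0$. This retains exactly the winning strategies that
are~$0$ on all inputs. So the new game is solvable if, and only if, $N$ does not
halt.
\end{proof}

\section{Characterising deterministic context-sensitive languages}

For the converse, we express the constraints of a game by undirected graphs. For
each length~$n$, let $H_n$ have the vertices $(i,x)$ with $i\in\{1,2\}$ and
$x\in\Gamma^n$, and one further vertex~$t$. Every play with observations $(x,y)$ of
length~$n$ contributes an edge between $(1,x)$ and $(2,y)$. If its admissible set
is~$\{1\}$, it also contributes an edge between $(1,x)$ and~$t$. Define a strategy
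$s_*$ by setting $s_*^i(x)=1$ precisely if $(i,x)$ is connected to~$t$ in $H_{|x|}$
(compare \cite[Lemma~11]{BB}).

\begin{lemma}\label{lem:least}
In a solvable game, $s_*$ is the pointwise least winning strategy.
\end{lemma}

\begin{proof}
Let $r$ be a winning strategy. Label each vertex $(i,x)$ by $r^i(x)$, and label
$t$ by~$1$. Adjacent vertices have equal labels, so $s_*\le r$. Under~$s_*$, the
players agree in every play, and they decide~$1$ when $\Omega=\{1\}$, by the
definition of the edges. When $\Omega=\{0\}$, they decide~$0$ because $s_*\le r$.
\end{proof}

Guessing a path to~$t$ takes nondeterministic linear space, which is the upper
bound stated in \cite[Theorem~7]{BB}. Since the graphs are undirected, the
following result gives more.

\begin{theorem}[Reingold \cite{Reingold08}]\label{thm:reingold}
There is a deterministic algorithm that, given an undirected graph with $N$
vertices on a read-only tape, decides in work space $O(\log N)$ whether two
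specified vertices are connected.
\end{theorem}

\begin{theorem}\label{thm:main}
Every solvable consensus game has a winning strategy that is computable in
deterministic linear space. Moreover, the following are equivalent for a
language $L\subseteq\Sigma^+$:
\begin{enumerate}[(i)]
\item $L$ is deterministic context-sensitive;
\item some consensus game characterises~$L$;
\item some consensus game covers~$L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a solvable game. The graph $H_n$ has $N=2|\Gamma|^n+1$ vertices, each named by
$O(n)$ bits. To test whether $(1,x)$ and $(2,y)$ are adjacent, scan $(x,y)$ while
maintaining the set of game states reachable from~$v_0$ with the observations
read so far, and then look for a transition to a final state. Adjacency of
$(1,x)$ and~$t$ is tested in the same way, using only the observations of
Player~1 and the final states with $\Omega=\{1\}$.

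To compute $s_*^i(x)$, run the algorithm of Theorem~\ref{thm:reingold} on the
adjacency matrix of~$H_n$, for $n=|x|$. The matrix is never stored. We keep the
position of the input head, in $O(\log N)=O(n)$ bits, and recompute each entry
when it is read. The total space is $O(n)$, and $s_*$ is winning by
Lemma~\ref{lem:least}.

If the game covers~$L$, then $L=L(r)$ for some winning~$r$, and
$L\subseteq L(s_*)\subseteq L(r)=L$. Thus (iii) implies~(i).
Theorem~\ref{thm:construction} shows that (i) implies~(ii), and (ii) implies~(iii)
by definition.
\end{proof}

\section{Consensus and the LBA problem}

We can now determine the exact strength of~(CS). Neither dropping effectiveness
nor replacing characterisation by covering makes the assertion weaker.

\begin{theorem}\label{thm:lba}
The following are equivalent:
\begin{enumerate}[(i)]
\item the assertion \textup{(CS)};
\item every context-sensitive language is covered by some consensus game;
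\item $\NSPACE(n)=\DSPACE(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies~(ii), and (ii) implies~(iii) by Theorem~\ref{thm:main}.

Assume~(iii). In view of Theorem~\ref{thm:construction}, it remains to make
determinisation effective. For this we use a hardest context-sensitive language,
an idea of Hartmanis and Hunt~\cite{HH73}. Encode an LBA~$M$ by a binary word
$\langle M\rangle$ that lists its states, letters, and instructions, and encode
its inputs letter by letter. Let
\[
 U:=\{\,\langle M\rangle\,\$\,\langle w\rangle\,\$\,0^m \mid
      M\text{ accepts }w\text{ and }m=|\langle M\rangle|\cdot|w|\,\}.
\]
A configuration of $M$ on~$w$ takes $O(m)$ bits, so step-by-step simulation shows
that $U\in\NSPACE(n)$. By~(iii), we may fix one deterministic machine that
decides~$U$, together with a linear bound on its space. Given~$M$, construct the
machine that, on input~$w$, writes
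$\langle M\rangle\,\$\,\langle w\rangle\,\$\,0^{|\langle M\rangle|\cdot|w|}$ and
runs the fixed machine on this word. It decides the language of~$M$
deterministically in space $c\,|\langle M\rangle|\cdot|w|$, for a constant~$c$
independent of~$M$. Hence we can convert it effectively into a deterministic LBA.
\end{proof}

\subsection{The domino encoding}

The error in the argument for (CS) lies in the proof of
\cite[Proposition~3.1]{BB}. There, a word belongs to the frontier language of a
domino system if it is the top row of a correct tiling with side borders~$\#$ and
a bottom row of dominoes~$\Box$. The associated game shows the players either one
and the same row, or two rows of which the first fits on top of the second.
Decision~$1$ is forced in a play where both see the bottom row. The last paragraph
of that proof claims that the characteristic function of the frontier language
is a winning strategy.

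Consider the dominoes $a,b,\#,\Box$. Allow all horizontal pairs, and allow the
vertical pairs $(\#,\#)$, $(b,a)$, and $(b,\Box)$, with the upper domino listed
first. The word~$a$ is not in the frontier language, as nothing fits below it.
However, the game has plays with observations $(a,a)$, $(b,a)$, $(b,\Box)$, and
$(\Box,\Box)$, the last with $\Omega=\{1\}$. Every winning strategy therefore
satisfies
\[
 s^1(a)=s^2(a)=s^1(b)=s^2(\Box)=1,
\]
and the game does not cover the frontier language. The row~$b$ has one successful
and one unsuccessful continuation, and consensus forces the same decision on
both. By Theorem~\ref{thm:lba}, any repair that yields (CS) would solve the LBA
problem.

\section{Games for context-sensitive languages}

Within the original model, every context-sensitive language can be reached after
quadratic padding. We use Savitch's theorem~\cite{Savitch70} in the following
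form: an LBA can be converted effectively into an equivalent deterministic machine
with a known space bound $O(n^2)$.

\begin{corollary}
From an LBA for a language~$L$, we can effectively construct a consensus game
that characterises $\{w\,{\diamond}^{|w|^2}\mid w\in L\}$, where $\diamond$ is a
fresh letter.
\end{corollary}

\begin{proof}
Checking the padding and running Savitch's machine on~$w$ takes space linear in
the length of the padded word. Now apply Theorem~\ref{thm:construction}.
\end{proof}

Alternatively, we can keep the input and give up the symmetry. A \emph{lenient}
game is defined like a consensus game, except that it may also have final states
at which the players win whenever $s^1(x)\ge s^2(y)$. For these games, the
analogue of (CS) holds. As in~\cite{BB}, we use the theorem of Immerman and
Szelepcs\'enyi~\cite{Immerman88,Szelepcsenyi88}: from an LBA for~$L$, one can
construct an LBA for $\Sigma^+\setminus L$.

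\begin{theorem}\label{thm:lenient}
A language is context-sensitive if, and only if, it is characterised by a lenient
game. The game can be constructed effectively from an LBA.
\end{theorem}

\begin{proof}
Let $M_1$ and $M_0$ be LBA for $L$ and $\Sigma^+\setminus L$, with a common tape
alphabet~$T$, disjoint state sets $Q_1,Q_0$, and step relations $\to_1,\to_0$. Put
$\Gamma:=T\cup((Q_0\cup Q_1)\times T)$. Let $P_=$ consist of all pairs $(x,x)$ with
$x\in\Gamma^+$, and let $P_d$ consist of those where $x$ is an accepting
configuration of~$M_d$. Carry out the construction of Lemma~\ref{lem:regular} with
a fourth regular set,
\[
 P_\ge:=\{(x,y)\mid x\to_1 y\}\cup\{(y,x)\mid x\to_0 y\},
\]
whose final state is of the new kind. A strategy is winning precisely if $s^1$
and $s^2$ are the same function~$f$ on~$\Gamma^+$ and, for $d\in\{0,1\}$,
\begin{enumerate}[(a)]
\item $x\to_d y$ and $f(y)=d$ imply $f(x)=d$;
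\item $f(x)=d$ for every accepting configuration $x$ of~$M_d$.
\end{enumerate}
Let $A_d$ be the set of words that lead along $\to_d$, in zero or more steps, to
an accepting configuration of~$M_d$. Conditions (a) and~(b) force $f=d$ on~$A_d$,
so $L(s)=L$ for every winning~$s$.

To see that the game is solvable, note that $A_0$ and $A_1$ are disjoint, since
the two automata share no configuration and no accepted input. Set $f=d$
on~$A_d$, set $f=1-d$ on the other configurations of~$M_d$, and set $f=0$ on all
remaining words. Then (b) holds. If $x\to_d y$ and $f(y)=d$, then $y$ is a
configuration of~$M_d$ and must lie in~$A_d$. Hence $x\in A_d$, which gives~(a).

Conversely, let a lenient game characterise~$L$. Define $H_n$ as before, reading
each edge as two opposite arcs, except that a play of the new kind contributes
only the arc from $(1,x)$ to $(2,y)$. Set $s_*^i(x)=1$ precisely if $t$ is reachable
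from $(i,x)$. For a winning strategy~$r$, the labels used in the proof of
Lemma~\ref{lem:least} never increase along an arc, so $s_*\le r$. Thus $s_*$ wins
the plays with $\Omega=\{0\}$, and it wins all other plays by the definition of
the arcs. It follows that $L=L(s_*)$. Guessing a path to~$t$ one vertex at a time,
with arcs tested as in Theorem~\ref{thm:main}, shows that $L\in\NSPACE(n)$.
\end{proof}

\section{Conclusion}

A consensus game imposes equations between the decisions of its players.
Equations suffice to carry the verdict of a deterministic computation back to its
input, and this is all that our construction uses. For the same reason, winning
is a matter of undirected connectivity, and the games characterise exactly
$\DSPACE(n)$. With inequalities, they characterise exactly $\NSPACE(n)$.

The conclusions of Berwanger and van den Bogaard on the difficulty of
coordination therefore stand: a single joint decision is enough for
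$\PSPACE$-hard strategies and for undecidability. Their characterisation of all
context-sensitive languages holds if, and only if, the LBA problem has a positive
answer. We have not treated their results on context-free languages, which do not
use the domino encoding.

\begin{thebibliography}{99}

\bibitem{BB}
D.~Berwanger and M.~van den Bogaard,
\emph{Consensus game acceptors and iterated transductions},
arXiv:1501.07131. Journal version: Internat. J. Found. Comput. Sci. (2018),
doi:10.1142/S0129054118400026.

\bibitem{CM06}
A.~Carayol and A.~Meyer,
\emph{Context-sensitive languages, rational graphs and determinism},
Log. Methods Comput. Sci. \textbf{2} (2006), no.~2:6.

\bibitem{HH73}
J.~Hartmanis and H.~B. Hunt~III,
\emph{The LBA problem and its importance in the theory of computing},
Technical Report 73-171, Cornell University, 1973.

\bibitem{Immerman88}
N.~Immerman,
\emph{Nondeterministic space is closed under complementation},
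SIAM J. Comput. \textbf{17} (1988), 935--938.

\bibitem{Kuroda64}
S.-Y. Kuroda,
\emph{Classes of languages and linear-bounded automata},
Information and Control \textbf{7} (1964), 207--223.

\bibitem{LST98}
M.~Latteux, D.~Simplot, and A.~Terlutte,
\emph{Iterated length-preserving rational transductions},
Proc. MFCS 1998, LNCS 1450, Springer, 1998.

\bibitem{LP82}
H.~R. Lewis and C.~H. Papadimitriou,
\emph{Symmetric space-bounded computation},
Theoret. Comput. Sci. \textbf{19} (1982), 161--187.

\bibitem{Meyden98}
R.~van der Meyden,
\emph{Common knowledge and update in finite environments},
Inform. and Comput. \textbf{140} (1998), 115--157.

\bibitem{Post47}
E.~L. Post,
\emph{Recursive unsolvability of a problem of Thue},
J. Symbolic Logic \textbf{12} (1947), 1--11.

\bibitem{Reingold08}
O.~Reingold,
\emph{Undirected connectivity in log-space},
J. ACM \textbf{55} (2008), no.~4, Article~17.

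\bibitem{Savitch70}
W.~J. Savitch,
\emph{Relationships between nondeterministic and deterministic tape complexities},
J. Comput. System Sci. \textbf{4} (1970), 177--192.

\bibitem{Szelepcsenyi88}
R.~Szelepcs\'enyi,
\emph{The method of forced enumeration for nondeterministic automata},
Acta Inform. \textbf{26} (1988), 279--284.

\end{thebibliography}

\end{document}
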